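\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\Law{\mathcal{L}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Exact error in operator stable simulation]{The exact pathwise error in the simulation of operator stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator stable L\'evy process can be simulated by keeping about $1/\epsilon$ large jumps per unit time and replacing the others by a Brownian motion. Cohen, Meerschaert and Rosi\'nski bounded the uniform error by $\epsilon^{b-1/2-\delta}$, where $b$ is the smallest real part of an eigenvalue of the exponent. We determine the exact order of the error whenever the exponent is scalar on the corresponding spectral subspace, and in particular for every exponent diagonalizable over the reals. The order is $\epsilon^b\log(1/\epsilon)$ if the jumps, projected to that subspace, lie in a half-space. Otherwise it is $\epsilon^b$, which beats the Koml\'os--Major--Tusn\'ady rate. For stable processes the latter bound holds almost surely on the whole time axis. For the remaining exponents the order is found to within one logarithm, and we show that the half-space criterion fails for complex eigenvalues.
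\end{abstract}
\maketitle

\section{Introduction}

Operator stable L\'evy processes describe heavy tailed motion whose scaling index depends on the direction. They are used in hydrology and finance, see \cite{CMR,MS}. Their paths have infinitely many jumps, so a simulation must truncate. The usual remedy, studied by Asmussen and Rosi\'nski \cite{AR} and Cohen and Rosi\'nski \cite{CR}, keeps the large jumps and substitutes a Brownian motion for the small ones. Cohen, Meerschaert and Rosi\'nski \cite[Theorem 3.1]{CMR} applied this to an operator stable process $X$ with exponent $B$. Their approximation $Z_\epsilon$ has order $1/\epsilon$ jumps per unit time. They coupled it with $X$ so that, for all $\delta>0$,
\begin{equation}\label{old}
\epsilon^{1/2-b+\delta}\sup_{t\le T}|X(t)-Z_\epsilon(t)|\to0\quad\text{in probability},
\end{equation}
where $b>1/2$ is the smallest real part of an eigenvalue of $B$.

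Strong approximation does better. Dereich \cite[Theorem 6.1]{D} adapted Zaitsev's multivariate form \cite{Z} of the Koml\'os--Major--Tusn\'ady (KMT) theorem \cite{KMT} to small jumps. For diagonalizable $B$, this method and operator scaling give the error $\epsilon^b\log(1/\epsilon)$. We know of no better pathwise bound. Implementable couplings with weaker rates appear in Fomichov et al.\ \cite{FGI}. Errors at fixed times and for discrete samples are treated in \cite{F,MR,CDM}. The KMT logarithm is necessary for random walks with exponential moments, by an argument of B\'artfai \cite{Ba} and Erd\H{o}s and R\'enyi \cite{ER}. Without such moments the obstruction can disappear: Hal\'asz and Major \cite{HM} showed that partial sums observed with bounded errors need not determine the step distribution.

This paper shows that the logarithm can often be removed, by slightly changing the \emph{large} jumps, and identifies when. Section \ref{s2} fixes notation and collects facts about couplings. Section \ref{s3} contains the main result, Theorem \ref{main}, with its lower bounds. The new coupling occupies the next three sections. Section \ref{s4} compares two approximations over one unit of time. Section \ref{s5} transfers their discrepancy to larger and larger jumps, which settles the stable case. Section \ref{s6} treats unequal eigenvalues. We use two classical devices along the way, Lindeberg's matching of moments and Doeblin's splitting of a measure. Section \ref{s7} gives examples and says what remains open.

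\section{Operator stable processes and couplings}\label{s2}

Let $X$ be a full operator stable L\'evy process in $\R^d$ with exponent $B$ and no Gaussian part. As in \cite{CMR}, its L\'evy measure is
\[
\nu(\cdot)=\int_{S_B}\int_0^\infty \1\{s^Bu\in\cdot\}\,s^{-2}ds\,\lambda(du),
\]
where $\lambda$ is a finite measure on the unit sphere $S_B$ of a suitable norm, and $\supp\nu$ spans $\R^d$. Let $\nu_\epsilon$ and $\nu^\epsilon$ be the parts with $s\le\epsilon$ and $s>\epsilon$. Then
\[
X(t)=a_\epsilon t+N^\epsilon(t)+M_\epsilon(t),\qquad Z_\epsilon(t)=a_\epsilon t+N^\epsilon(t)+G_\epsilon(t),
\]
each with independent terms. Here $N^\epsilon$ is compound Poisson with L\'evy measure $\nu^\epsilon$, $M_\epsilon$ is centered with L\'evy measure $\nu_\epsilon$, and $G_\epsilon$ is a Brownian motion with the same covariance as $M_\epsilon$. This covariance is nonsingular \cite[proof of Theorem 3.1]{CMR}. Put $Z_0=X$.

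Write $\R^d=E\oplus V$, where $E$ and $V$ are the spectral subspaces of $B$ for the eigenvalues with real part equal to $b$ and greater than $b$. Let $\Pi$ be the projection on $E$ along $V$, and let $m$ be the size of the largest complex Jordan block of $B|_E$. Then
\begin{equation}\label{norm}
\|\epsilon^B\|\asymp\epsilon^b(1+\log(1/\epsilon))^{m-1},\qquad 0<\epsilon\le1 .
\end{equation}
We call $X$ \emph{one-sided} if some nonzero linear functional on $E$ is nonnegative on $\Pi(\supp\nu)$, and \emph{two-sided} otherwise.

We measure the error by
\[
D_T(Y,Y')=\inf\E\min\Big(1,\sup_{t\le T}|Y(t)-Y'(t)|\Big),
\]
where the infimum is over all couplings. Given a norm on $\R^d$ and a cap $h>0$, a \emph{test function} is $F(x)=\phi(x(t_1),\dots,x(t_l))$, where $0<t_i\le T$, $\phi$ is smooth, $0\le\phi\le h$, and $\sum_i|\partial_i\phi|_*\le1$ in the dual norm. With this norm, and with $h$ in place of $1$, the infimum above equals $\sup_F|\E F(Y)-\E F(Y')|$. For finitely many times this is Kantorovich--Rubinstein duality, and the general case follows by taking a weak limit of couplings on a countable dense set of times containing $T$. In particular $D_T$ obeys the triangle inequality.

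For an interval $I$ put $g_I=\sum_{t_i\in I}|\partial_i\phi|_*$. The derivative of $F$ along a path $x$ that vanishes outside $I$ is at most $g_I\sup|x|$, and
\begin{equation}\label{g}
\textstyle\sum_I g_I\le1\quad\text{for disjoint intervals } I.
\end{equation}

For $0\le\delta\le1$, the process $\epsilon^{-B}Z_{\epsilon\delta}(\epsilon t)$ is distributed as $Z_\delta$ plus a drift that does not depend on $\delta$. Therefore
\begin{equation}\label{scale}
D_T(Z_{\epsilon\delta},Z_\epsilon)=\inf\E\min\Big(1,\sup_{t\le T/\epsilon}|\epsilon^B(Z_\delta(t)-Z_1(t))|\Big).
\end{equation}
The first of the next two lemmas is the B\'artfai--Erd\H{o}s--R\'enyi argument.

\begin{lemma}\label{ERl}
Let $\xi,\zeta$ be real L\'evy processes and $v,a>0$. Suppose that $\P(\zeta(t)\ge2vt)\ge e^{-at}$ and $\P(\xi(t)\ge vt)\le e^{-4at}$ for $t\ge1$. Then $\sup_{t\le n}|\xi(t)-\zeta(t)|\ge v(4a)^{-1}\log n$ with probability tending to one, uniformly over such pairs and their couplings.
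\end{lemma}

\begin{proof}
Cut $[0,n]$ into intervals of length $t=(2a)^{-1}\log n$. With probability tending to one, $\zeta$ rises by at least $2vt$ on one of them, while $\xi$ rises by less than $vt$ on all of them.
\end{proof}

\begin{lemma}\label{up}
Suppose that for arbitrarily large $n$ two L\'evy processes $Y,Y'$ have a coupling with $\P(\sup_{t\le n}|Y(t)-Y'(t)|\le a)\ge1/2$. Then they have a coupling with $\sup_{t\ge0}|Y(t)-Y'(t)|\le2a$ almost surely.
\end{lemma}

\begin{proof}
Condition on the given event. Each marginal then has density at most $2$ relative to its original law. Cut $[0,n]$ into $k=\lfloor\sqrt n\rfloor$ equal intervals, and take the increment processes on a uniformly chosen one. They differ by at most $2a$. The frequency of an event among $k$ independent trials has standard deviation at most $1/(2\sqrt k)$, so each marginal is within $k^{-1/2}$ of the correct law in total variation. Now take a weak limit at rational times.
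\end{proof}

\section{The rate of approximation}\label{s3}

\begin{theorem}\label{main}
Fix $T>0$ and write $L=\log(1/\epsilon)$. There are constants $c,C>0$ such that the following hold for all small $\epsilon$.
\begin{itemize}
\item[(i)] For every exponent and spectral measure,
\[
c\,\epsilon^bL^{m-1}\le D_T(X,Z_\epsilon)\le C\epsilon^bL^m .
\]
If only couplings in which $X$ and $Z_\epsilon$ share $N^\epsilon$ are allowed, the exact order is $\epsilon^bL^m$.
\item[(ii)] If $B|_E=bI$, then
\[
D_T(X,Z_\epsilon)\asymp\begin{cases}\epsilon^b&\text{if $X$ is two-sided},\\ \epsilon^bL&\text{if $X$ is one-sided}.\end{cases}
\]
\item[(iii)] If $B=bI$ and $X$ is two-sided, there is a coupling with
\[
\sup_{0\le t<\infty}|X(t)-Z_\epsilon(t)|\le C\epsilon^b\quad\text{almost surely}.
\]
\end{itemize}
\end{theorem}

Thus, in the two-sided case of (ii), the error in \eqref{old} can be made $O_\P(\epsilon^b)$. The upper bound in (i) is the KMT bound recalled in the introduction. The main work lies in the following estimate, proved in Sections \ref{s4}--\ref{s6}.

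\begin{prop}\label{core}
If $B|_E=bI$ and $X$ is two-sided, then $D_T(Z_{\epsilon/2},Z_\epsilon)\le C\epsilon^b$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We use the following consequence of \cite{Z}. A centered random walk in $\R^d$ whose steps have nonsingular covariance and a finite exponential moment can be coupled, up to time $n\ge2$, with the Gaussian walk of the same covariance so that the expected maximal distance is $O(\log n)$. The largest oscillation of $M_1$ or $G_1$ over $n$ unit intervals also has expectation $O(\log n)$. So we can achieve $\E\sup_{t\le n}|M_1-G_1|\le C\log n$. Adding the same independent $N^1$ to both, we get the upper bound from \eqref{norm} and \eqref{scale}.

Choose unit vectors $\theta_\epsilon$ with $|\epsilon^Bx|\ge\|\epsilon^B\|\,|\langle\theta_\epsilon,x\rangle|$ for all $x$. For the lower bound it suffices to consider sequences along which $\theta_\epsilon\to\theta$. The laws of $\langle\theta,X(1)\rangle$ and $\langle\theta,Z_1(1)\rangle$ differ, as only the second has a Gaussian part. Some bounded Lipschitz function therefore has different means under them. By Chebyshev's inequality, its averages over the unit increments of $\langle\theta_\epsilon,X\rangle$ and $\langle\theta_\epsilon,Z_1\rangle$ in $[0,T/\epsilon]$ differ by at least a constant, with probability tending to one. On that event the uniform distance between these two processes is at least a constant. Apply \eqref{scale}.

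If $N^1$ is shared, then $X-Z_1=M_1-G_1$. By compactness there is $c>0$ such that, after a change of sign of $\theta_\epsilon$ if needed, $\nu_1\{\langle\theta_\epsilon,x\rangle>c\}\ge c$. Forcing a Poisson family of such jumps, of rate $c$, to have at least $3vt/c$ members gives $\P(\langle\theta_\epsilon,M_1(t)\rangle\ge2vt)\ge e^{-Ctv\log v}$ for large $v$ and $t\ge1$. On the other hand $\P(\langle\theta_\epsilon,G_1(t)\rangle\ge vt)\le e^{-ctv^2}$. Lemma \ref{ERl} with $v$ large gives the lower bound $c\|\epsilon^B\|L$.

(ii) Here $m=1$. In the one-sided case choose $0\ne\theta\in E$ so that $\xi=\langle\theta,\Pi X\rangle$ has no positive jumps. Then $\log\E e^{h\xi(1)}=o(h^2)$ as $h\to\infty$. Hence $\P(\xi(t)\ge vt)\le e^{-tJ(v)}$ with $J(v)/v^2\to\infty$. For $\zeta=\langle\theta,\Pi Z_1\rangle$, the event that there is no jump before $t$ gives $\P(\zeta(t)\ge2vt)\ge e^{-Ctv^2}$. Lemma \ref{ERl} applies, and $|\epsilon^Bx|\ge c\epsilon^b|\Pi x|$ yields the lower bound.

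In the two-sided case, apply Proposition \ref{core} at $\epsilon,\epsilon/2,\epsilon/4,\dots$ and sum, using that $D_T(X,Z_\delta)\to0$ by (i).

(iii) By (ii), \eqref{scale} and Markov's inequality, Lemma \ref{up} applies to $X$ and $Z_1$. Rescale.
\end{proof}

From now until Section \ref{s7} we assume the hypotheses of Proposition \ref{core}. By \eqref{scale} and duality, it suffices to prove
\begin{equation}\label{goal}
|\E F(Z_1)-\E F(Z_{1/2})|\le C
\end{equation}
for all large $n$ in some geometric sequence, and all test functions on $[0,n]$ with cap $n^b$ and norm $|x|_n=n^b|n^{-B}x|$. This norm is the Euclidean one on $E$.

The idea is as follows. Put $\alpha=1/b<2$. The two processes agree to second order, so at spatial scale $K$ their discrepancy per unit time is about $K^{-3}$. Jumps of size $K$ occur once in $K^\alpha$ units of time, and adjusting them by $K^{\alpha-2}$ should compensate. These adjustments are summable over geometric scales. The difficulty comes from rare stretches that contain no suitable jumps. There we create them, by lengthening jumps whose directions cancel.

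\section{One unit of time}\label{s4}

Let $p=\dim E$, and rescale the Euclidean norm so that $|\Pi u|\le1$ on $S_B$. Since $X$ is two-sided, there are $r$ points of $\supp\lambda$ whose projections are nonzero and positively span $E$. Take small neighborhoods $O_1,\dots,O_r$ of them. Let $\lambda_j$ be the normalized image of $|\Pi u|^\alpha\1_{O_j}(u)\lambda(du)$ under $u\mapsto\Pi u/|\Pi u|$.

Write $c\cdot u=\sum_jc_ju_j$. There is $A\ge1$ such that each $u\in\prod_j\supp\lambda_j$ admits a vector $o_u\in[1,A]^r$ and a map $c_u:E\to[0,\infty)^r$, measurable in $u$, with
\begin{equation}\label{lift}
o_u\cdot u=0,\quad c_u(v)\cdot u=v,\quad c_u(0)=0,\quad |c_u(v)-c_u(v')|_1\le A|v-v'|.
\end{equation}
Indeed, $p$ of the $u_j$ form a basis with determinant bounded away from zero. This gives a linear right inverse of $c\mapsto c\cdot u$, and lets us perturb a strictly positive linear relation to obtain $o_u$. Add $C|v|o_u$ to the right inverse to get $c_u$.

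Fix parameters $K^*\in[2,\infty]$ and $H\ge1$. No constant in this section or the next depends on them. Put
\[
w(\rho)=(1+\rho)^{-1-\alpha}e^{-\rho/K^*},\qquad\rho\ge0 .
\]
A \emph{stream} is a compound Poisson process in $E$ whose jumps $\rho u$ of type $j=1,\dots,r$ have intensity $c_1w(\rho)\1_{\{\rho\ge1\}}d\rho\,\lambda_j(du)$, where $c_1$ is small. The substitution $\rho=s^b|\Pi u|$ turns $s^{-2}ds$ into $\alpha|\Pi u|^\alpha\rho^{-1-\alpha}d\rho$. So by thinning the jumps $s^Bu$ of $N^1$ with $u\in\bigcup O_j$, we can write, in law,
\begin{equation}\label{dec}
Z_1=\hat S+M^0+Y,\qquad Z_{1/2}=\hat S+M^1+Y,
\end{equation}
with independent terms of the following kind.
\begin{itemize}
\item $\hat S$ is compound Poisson, and $S=\Pi\hat S=S_1+S_2+S_3$ is a sum of three independent streams.
\item $M^0,M^1$ are centered L\'evy processes with bounded jumps, equal covariances, and nondegenerate Gaussian parts.
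\item $Y$ consists of a drift, jumps of intensity at least $\nu^1/2$, and a nondegenerate Brownian motion on $V$.
\end{itemize}

A \emph{path on} $(s,t]$ is a c\`adl\`ag function into $E$ that vanishes up to time $s$ and is constant from time $t$ on. Its final value is its \emph{endpoint}, and $\|\cdot\|$ is the uniform norm. A \emph{ray} of type $j$ is a path $u\1_{[t,\infty)}$ with direction $u\in\supp\lambda_j$. We write $\iota v$ for the linear path on $(0,1]$ with endpoint $v$.

A law $\mu$ on paths has the \emph{shift property} if, for each $j$, a path $x$ with law $\mu$ can be coupled with a ray $e$ of type $j$ on the same interval so that
\begin{equation}\label{shift}
\int_0^\infty\Law(x+ce)\,w(c)\,dc\le C\mu .
\end{equation}
We use the same term for multiples of such laws. The property survives convolution with another law, and multiplication by a density bounded above and below.

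Given a stream $S_1$ on an interval $J$ with $|J|\le1$, let $e_j$ be the ray of its largest jump of type $j$. If there is no such jump, give $e_j$ a uniform time in $J$ and a direction with law $\lambda_j$. Put $e=(e_1,\dots,e_r)$, and let $U$ be independent and uniform on $[1,2]^r$.

\begin{lemma}\label{rays}
(a) If $c\in[0,\infty)^r$ depends only on the directions of $e$ and $|c|_1\le a$, then $\Law(S_1+(U+c)\cdot e)\le C|J|^{-r}\exp(a)\Law(S_1)$.

(b) Let $J=(0,1]$. For each absent type $j$, with probability $1/2$ add to $S_1$ a uniform $[0,1]$ multiple of $e_j$. The resulting law $Q$ has the shift property, and $\Law(S_1)\le2^rQ$.
\end{lemma}

\begin{proof}
Condition on $e$ and on all unselected jumps. The $r$ selected lengths are then independent. If type $j$ has other jumps, of maximal length $\rho_0$, its selected length has density proportional to $w\1_{(\rho_0,\infty)}$. Otherwise its law is proportional to $\delta_0+c_1|J|w\1_{[1,\infty)}d\rho$. Part (a) follows from $w(\rho-c)\le C\exp(c)w(\rho)$ for $\rho\ge c\ge0$. In (b) the second law becomes comparable to $\delta_0+w\,d\rho$, and \eqref{shift} follows from $w*w\le Cw$.
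\end{proof}

For finite measures on paths on $(0,1]$, write $\mu\sim\mu'$ if they have a coupling with equal endpoints and $\|x-x'\|\le C$. Write $\mu\preceq\mu'$ if $\mu\sim\mu''\le C\mu'$ for some $\mu''$. The relation $\preceq$ is transitive and respects sums and convolutions.

Let $e,U$ be as above for $S_1$ on $(0,1]$, with directions $u$, and let $R$ be independent and uniform on the unit ball of $E$. For $M=\Pi M^0$ or $\Pi M^1$ on $(0,1]$, put
\begin{equation}\label{Mp}
v=M(1)-U\cdot u-R,\qquad M'=(U+c_u(v))\cdot e+\iota R .
\end{equation}
The path $M'$ has the same endpoint as $M$, and depends on $M$ only through that endpoint. The next lemma says that a stream can imitate even the rare large oscillations of $M$.

\begin{lemma}\label{absorb}
Let $x_\theta=S_1+S_2+(1-\theta)M+\theta M'$, and let $R'$ be independent and uniform on a sufficiently large ball. Uniformly in $\theta\in[0,1]$,
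\[
\rho_\theta:=\E\big[(1+\|M\|)\,\delta_{x_\theta}\big]\preceq\Law(S_1+S_2+\iota R').
\]
\end{lemma}

\begin{proof}
Write $M=M^\circ+\iota G$, where $G$ is the endpoint of the Gaussian part and is independent of $M^\circ$. Resample $G$ conditionally on the unit lattice cube containing it, obtaining $\tilde G$. Then $\tilde M=M^\circ+\iota\tilde G$ has the law of $M$, and $\|M-\tilde M\|\le C$. Given $(\tilde M,\tilde G)$, the vector $M(1)$ has density at most $C\exp(C|\tilde G|)$.

Let $t_0=0$, and let $t_i$ be the first time after $t_{i-1}$ at which $\tilde M$ is farther than $a$ from $\tilde M(t_{i-1})$. The constant $a$ is chosen below. Let $l$ be the last index with $t_l\le1$, and put $J_i=(t_{i-1},t_i]$. Take rays $e^i$ with directions $u^i$, and variables $U^i$, for the stream $S_2$ on $J_i$. With $U^0\cdot u^0=0$, define
\[
v_i=(1-\theta)\big(\tilde M(t_i)-\tilde M(t_{i-1})\big)-U^{i-1}\cdot u^{i-1},\qquad
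\Xi=\sum_{i\le l}\big(U^i+c_{u^i}(v_i)\big)\cdot e^i .
\]
The $v_i$ are bounded and $\Xi(t_i)=(1-\theta)\tilde M(t_i)+U^i\cdot u^i$. Hence $\|\Xi-(1-\theta)\tilde M\|\le C$. Set
\[
\hat x=S_1+\big(U+\theta c_u(\tilde M(1))\big)\cdot e+S_2+\Xi+\iota R'',
\]
where $R''=M(1)-\theta\tilde M(1)-\Xi(1)-U\cdot u$. Then $R''$ is bounded, $\hat x$ and $x_\theta$ have the same endpoint, and $\|\hat x-x_\theta\|\le C$ by \eqref{lift}.

Condition on $(\tilde M,\tilde G)$. Integrate out $R''$ first, using the density of $M(1)$. Then apply Lemma \ref{rays}(a) to $S_1$, and to $S_2$ on $J_l,\dots,J_1$ in that order. The conditional law of $\hat x$ is at most
\[
C\exp\big(C|\tilde G|+A|\tilde M(1)|\big)\prod_{i\le l}\big(C|J_i|^{-r}\big)\;\Law(S_1+S_2+\iota R').
\]
By the Cauchy--Schwarz inequality, it remains to show that the product is square integrable.

Continue $\tilde M$ beyond time $1$, so that the $|J_i|$ are iid. Since the jumps are bounded, the exponential maximal inequality, with parameter a small multiple of $\log(1/t)$, gives $\P(t_1\le t)\le Ct^{ca}$ for $t\le1$. Fix $a$ so large that $\E t_1^{-2r}<\infty$. For large $h$,
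\[
\E\Big[\prod_{i\le k}C^2|J_i|^{-2r};\,l=k\Big]\le\exp(h)\big(C^2\,\E[t_1^{-2r}\exp(-ht_1)]\big)^k\le\exp(h)2^{-k}.\qedhere
\]
\end{proof}

We record the $V$-component only through its increments. A \emph{site} is a pair $(x,y)$ of a path on a unit interval and a \emph{mark} $y\in V$ with $|y|\le H$. Let $y^i$ be the $V$-component of $\hat S(1)+M^i(1)$, and let $\sigma_i$ be the law of the site $(S+\Pi M^i,\,y^i\1_{\{|y^i|\le H\}})$. For site measures, $\sim$ also requires equal marks, and the superscript $\flat$ denotes the path marginal. A reader interested only in stable processes may ignore marks.

Fix a site law $\mu$. A \emph{block} $I$ is an interval with integer endpoints, and $P_I$ is the law of the sum of independent $\mu$-sites on its unit intervals. We need three kinds of signed measures on pairs $(x,y)$ over $I$.

A \emph{boundary of cost $a$} is a measure $\int(\delta_{(x,y)}-\delta_{(x',y)})\,d\pi$, where $\pi$ is a finite positive measure under which $x,x'$ have equal endpoints, $|y|\le H|I|$, and
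\begin{equation}\label{bd}
\int\|x-x'\|\int_0^1\delta_{(1-\theta)x+\theta x'}\,d\theta\,d\pi\le aP_I^\flat .
\end{equation}

A \emph{carrier at scale $K$} is a measure $q(d\omega)$, together with a path $x_\omega$ and an $r$-tuple $e_\omega$ of rays on $I$, one of each type, such that
\begin{equation}\label{car}
\int\delta_{x_\omega+c\cdot e_\omega}\,q(d\omega)\le\exp(a/K)P_I^\flat
\end{equation}
whenever $c\in[0,\infty)^r$ depends only on the directions $u$ of $e_\omega$ and $|c|_1\le a$. For signed measures $f_\omega$ on $E\times\{|y|\le H|I|\}$, put
\[
[q,f]=\iint\delta_{(x_\omega+c_u(v)\cdot e_\omega,\;y)}\,f_\omega(dv,dy)\,q(d\omega).
\]
This has \emph{size} $\delta$ if the $v$-marginal of every $|f_\omega|$ has density at most
\begin{equation}\label{size}
\delta K^{-p}\exp(-2A|v|/K).
\end{equation}
It is an \emph{atom} if every $f_\omega$ is concentrated on $y=0$ and annihilates polynomials of degree at most two. It is a \emph{remainder} if every $f_\omega$ has zero $v$-marginal. The \emph{defect} of a remainder is the maximum of $\int|\int\phi\,df_\omega|\,q(d\omega)$ over monomials $\phi$ of degree at most two. Costs and sizes are always understood as upper bounds.

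If the $v$-marginals of the $f_\omega$ annihilate quadratic polynomials, then $[q,f]$ \emph{splits}: these marginals, placed at $y=0$, give an atom, and the difference is a remainder of at most twice the original size.

\begin{prop}\label{unit}
There are site laws $\mu_0\sim\sigma_0$ and $\mu_1\sim\sigma_1$ such that the following holds for every convex combination $\mu$ of them. The law $\mu^\flat$ has the shift property. Moreover, $\mu_0-\mu_1$ is the sum of a boundary of cost $C$, and an atom and a remainder at scale $1$ and of size $C$. The defect of the remainder is at most
\begin{equation}\label{defect}
C\textstyle\sum_i\E\big[(1+|M^i(1)|+|y^i|)^2;\,|y^i|>H\big].
\end{equation}
\end{prop}

\begin{proof}
Let $\rho$ be the sum of $\Law(S_1+S_2+\iota R)$ and the measures $\rho_0+\int_0^1\rho_\theta\,d\theta$ for both choices of $M$. Put $P^*=\rho*Q$, with $Q$ from Lemma \ref{rays}(b). Then $P^*$ has the shift property. The extra jumps in $Q$ have total length at most $r$, so they can be replaced by a linear path. After enlarging the ball, Lemma \ref{absorb} thus gives $P^*\preceq\Law(S+\iota R')$.

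Since $M^i$ has a nondegenerate Gaussian part, its law dominates a measure on uniformly bounded paths whose endpoint law is a small multiple of Lebesgue measure on the product of the ball of $R'$ and the unit ball of $V$. Use the same multiple for $i=0,1$, and let $\sigma_i'\le\sigma_i$ be the corresponding site measures. Then $\sigma_0'\sim\sigma_1'$ and $P^*\preceq(\sigma_0')^\flat$. Attach marks according to their conditional law under $\sigma_0'$, and carry them along the coupling. This gives site measures $\hat P\le\sigma_0'$ and $\tilde P\sim\hat P$ with $\tilde P^\flat=cP^*$. Define
\[
\mu_i=(\sigma_i-\sigma_i')+(\sigma_0'-\hat P)+\tilde P .
\]
Then $\mu_i\sim\sigma_i$ and $cP^*\le\mu_i^\flat\le CP^*$. Hence $\mu^\flat$ has the shift property.

We have $\mu_0-\mu_1=(\sigma_0-\sigma_0')-(\sigma_1-\sigma_1')$. In both terms replace $M$ by $M'$, keeping the mark. Since $\|M-M'\|\le C(1+\|M\|)$, the definition of $P^*$ shows that the change is a boundary of cost $C$. The site now depends on $M^i$ only through $M^i(1)$, so the primed parts cancel. What is left is $[q,f]$. Here $q$ is the law of $\omega=(\hat S,e,U,R)$, $x_\omega=S+U\cdot e+\iota R$, and $f_\omega$ is the difference of the two conditional laws of $(v,y)$, with $v$ from \eqref{Mp}.

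By Lemma \ref{rays}(a), $q/C$ is a carrier at scale $1$. The density of $\Pi M^i(1)$ is bounded and decays faster than any exponential, so the size is at most $C$. Without the truncation of marks, $f_\omega$ would be a translate of $\Law(M^0(1))-\Law(M^1(1))$, which annihilates quadratic polynomials. Truncation does not affect the $v$-marginal. So $[q,f]$ splits, with defect at most \eqref{defect}.
\end{proof}

\section{Passing to larger scales}\label{s5}

Let $\mu$ be as in Proposition \ref{unit}. The essential feature of the next lemma is that $C_0$ does not depend on $\Lambda$.

\begin{lemma}\label{step}
There is $C_0$ such that for every $\Lambda\ge2$ there are $\Gamma$ and $C_\Lambda$ with the following property. Let $K\ge1$ and $K'=\Lambda K\le K^*/2$. Let a block $I'$ contain disjoint blocks $I,I_1,\dots,I_r$ with $|I_j|\ge\Gamma K'^\alpha$. If $[q,f]$ is an atom on $I$ at scale $K$ and of size $\delta$, then $[q,f]\otimes P_{I'\setminus I}$ is the sum of
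\begin{itemize}
\item a boundary on $I'$ of cost $C_\Lambda\delta K$,
\item finitely many atoms at scale $K'$, of total size $C_0\Lambda^{-3}\delta$,
\item finitely many remainders at scale $K'$, of total size $C_\Lambda\delta$ and zero defect.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Selecting new rays.} Let $\eta$ be the exponential law with mean $K'$. Let $\tau$ be a fixed smooth probability density supported in $[0,1]$, rescaled to $[0,K']$. For a small $\kappa$, put $\psi=(1-\kappa)\tau*\eta+\kappa\eta$. Then
\begin{equation}\label{psi}
\kappa\eta\le\psi\le3\eta,\qquad\psi\ge\eta\ \text{ on }[K',\infty),\qquad\eta*\delta_c\le\exp(c/K')\eta\quad(c\ge0).
\end{equation}
Also $K'^{-\alpha}\psi\le Cw$, because $K^*\ge2K'$. Fix a type $j$ and the pair $(x,e)$ in \eqref{shift}. With $p_0=cK'^{-\alpha}$, the measure $\mu^\circ=\mu^\flat-p_0\int\Law(x+te)\,\psi(dt)$ is nonnegative. Define a measure on pairs $(x_j,e_j')$ of a path and a ray on $I_j$ by
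\[
q_j=\sum_{i=1}^{|I_j|}(\mu^\circ)^{\otimes(i-1)}\otimes p_0\Law(x,e)\otimes(\mu^\flat)^{\otimes(|I_j|-i)} .
\]
By telescoping, the image of $q_j\otimes\psi$ under $(x_j,e_j',t_j)\mapsto x_j+t_je_j'$ is $P_{I_j}^\flat-(\mu^\circ)^{\otimes|I_j|}$. In particular it is at most $P_{I_j}^\flat$. The path marginal of $q_j$ dominates $p_0|I_j|(\mu^\circ)^{\otimes|I_j|}$. Therefore $P_{I_j}^\flat$ is exactly the image of
\[
q_j\otimes\big[(1-\kappa)\tau*\eta+(\kappa\eta+h\delta_0)\big],\qquad0\le h=h(x_j)\le\frac1{p_0|I_j|}\le\kappa,
\]
provided $\Gamma$ is large in terms of $\kappa$.

Call type $j$ \emph{good} on the first summand, and there write $t_j=T_j+T_j'$ with independent terms of laws $\tau$ and $\eta$. Call it \emph{bad} on the second. We treat separately the $2^r$ possible sets $\mathcal B$ of bad types. Let $u$ and $u'$ be the directions of the old rays $e_\omega$ and the new rays $e'$. The total mark $y$ of $I'\setminus I$ is drawn from its conditional law given the original paths, and is never changed.

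\emph{Two moves.} First, for each bad $j$ in turn, take $U_j$ uniform on $[0,K']$ and add
\[
U_je_j'+c_u(-U_ju_j')\cdot e_\omega
\]
to the path. Second, subtract $c_u(v)\cdot e_\omega+\sum_{j\notin\mathcal B}T_je_j'$ and add
\[
\big(K'o_{u'}+c_{u'}(v')\big)\cdot e',\qquad v'=v+\sum_{j\notin\mathcal B}T_ju_j' .
\]
By \eqref{lift}, each move preserves the endpoint. We check \eqref{bd} along the corresponding segments, after bounding $|f_\omega|$ by \eqref{size}.

On $I$, the coefficient vector of $e_\omega$ stays nonnegative and has norm at most $A|v|+ArK'$. Fix $v$ and all the variables outside $I$. Then \eqref{car} bounds the measure on $I$ by $C_\Lambda\exp(A|v|/K)P_I^\flat$. It remains to bound the measures on the $I_j$.

During the first move, an untouched block has measure at most $P^\flat_{I_j}$. On a completed bad block, the coefficient $t_j+U_j$ has measure at most $C\kappa\eta\le C\psi$. On the block being changed, the segment has length at most $CU_j$, and $\E[U_j\int_0^1\delta_{\theta U_j}d\theta]$ is at most $K'$ times the uniform law. So the length-weighted measure of its coefficient is at most $CK'\psi$.

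During the second move, the segment has length at most $C(K'+|v|)$. The coefficient of $e_j'$ is $T_j'$ or $t_j+U_j$, with measure at most $C\eta$, plus a nonnegative shift. The shifts depend only on $\theta$, $v$, $u'$ and the $T_j$, and their sum is at most $CK'+A|v|$. By \eqref{psi}, the measure on the blocks $I_j$ is at most $C\kappa^{-r}\exp(A|v|/K')\bigotimes_jP^\flat_{I_j}$.

Since $K'\ge2K$, these bounds are integrable against \eqref{size}. The total cost is at most $C_\Lambda\kappa^{-r}\delta K$.

\emph{The new carrier.} Let $\omega'$ collect all the variables except $v$, $y$ and the $T_j$. The final path has the form $x_{\omega'}+c_{u'}(v')\cdot e'$. In $x_{\omega'}$, the coefficient vector of $e_\omega$ has norm at most $AK'|\mathcal B|$. Each coefficient of $e'$ has been shifted by an amount in $[K',AK']$, into the range where $\psi\ge\eta$. So \eqref{psi} can now be used without losing a factor $1/\kappa$. With \eqref{car}, it shows that the measure of $\omega'$ is
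\begin{equation}\label{factor}
C\big(\kappa\exp(A\Lambda)\big)^{|\mathcal B|}
\end{equation}
times a carrier at scale $K'$, where $C$ depends on neither $\Lambda$ nor $\kappa$.

The signed measure $f_{\omega'}$ of $(v',y)$ is the convolution of $f_\omega$ with the conditional law of $(\sum_{j\notin\mathcal B}T_ju_j',y)$. It annihilates quadratic polynomials. Hence it splits into an atom and a remainder of zero defect. Before the factor \eqref{factor}, both have size at most $C\Lambda^p\delta$ at scale $K'$.

When $\mathcal B$ is empty the atom is much smaller. The density $\phi$ of $\sum_jT_ju_j'$ is supported in $|v|\le rK'$, and its third derivatives are at most $CK'^{-p-3}$, since $p$ of the directions form a uniformly nondegenerate basis. By Taylor's formula and the vanishing moments,
\begin{align*}
|f_\omega*\phi(v')|&\le CK'^{-p-3}\int|v|^3\1\{|v'|\le rK'+|v|\}\,|f_\omega|(dv)\\
&\le C\Lambda^{-3}\delta K'^{-p}\exp(-2A|v'|/K').
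\end{align*}
Finally, choose $\kappa=\kappa(\Lambda)$ so small that, by \eqref{factor}, the atoms with $\mathcal B\ne\emptyset$ have total size at most $\Lambda^{-3}\delta$.
\end{proof}

Fix $\gamma$ with $\max(1,\alpha)<\gamma<2$. Choose $\Lambda\ge2$ so that $\Lambda^\gamma$ is an integer greater than $r$ and $C_0\Lambda^{\gamma-2}\le1/2$. Take an integer $\bar n\ge\Gamma\Lambda^\alpha$, and put
\[
K_k=\Lambda^k,\qquad n_0=1,\qquad n_k=\bar n\Lambda^{\gamma k}\quad(k\ge1).
\]
Let $n=n_{\bar k}$. The blocks of \emph{level} $k$ partition $(0,n]$ into intervals of length $n_k$.

Interpolate by $\mu=(1-s)\mu_1+s\mu_0$. The derivative of $P_{(0,n]}$ in $s$ is a sum of $n$ terms, each with $\mu_0-\mu_1$ at one site. Apply Proposition \ref{unit}, and then Lemma \ref{step} repeatedly, up to a level $k_*\le\bar k$ with $2K_{k_*}\le K^*$. The total size $\delta_k$ of the atoms on one block of level $k$ satisfies $\delta_1\le C$ and $\delta_{k+1}\le C_0\Lambda^{\gamma-3}\delta_k$ for $k\ge1$. Thus $\delta_kK_k\le C2^{-k}$, and the derivative is the sum of the following terms, each tensored with independent $\mu$-sites outside its block.
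\begin{itemize}
\item[(a)] On each block of level $k\le k_*$, a boundary of cost $C2^{-k}$.
\item[(b)] On each block of level $k_*$, atoms at scale $K_{k_*}$ of total size $C/K_{k_*}$.
\item[(c)] On each block of level $k\le k_*$, remainders at scale $K_k$ of total size $C2^{-k}$. Their defect is at most \eqref{defect} for $k=0$, and is zero otherwise.
\end{itemize}

\begin{proof}[Proof of \eqref{goal} when $V=\{0\}$]
Take $K^*=\infty$ and $k_*=\bar k$, and condition on $Y$. Replacing $\sigma_i$ by $\mu_i$ at every site changes the whole path by at most $C$, because endpoints are preserved. So it suffices to bound the integral of $F$ against (a)--(c), uniformly in $s$.

There are no remainders. By \eqref{bd} and \eqref{g}, the boundaries of level $k$ contribute at most $C2^{-k}\sum_I\E g_I\le C2^{-k}$. There is only one block of level $k_*$. A carrier has mass at most one, and $f_\omega$ has mass zero, so an atom contributes at most $A\sup_\omega\int|v|\,d|f_\omega|$. Hence (b) contributes at most $C$.
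\end{proof}

\section{Unequal eigenvalues}\label{s6}

Now let $V\ne\{0\}$. Lengthening a jump in $E$ also changes its component in $V$, and the remainders record this effect. We stop the iteration at a small power of $n$, and use $Y$ to smooth out what is left.

Fix $\beta\in(0,1)$ with $|y|_n\le Cn^{-\beta}|y|$ on $V$. Choose levels $k_*<k_1<k_2$ with
\[
n_{k_*}\asymp n^\chi,\qquad K_{k_1}\asymp n^{\beta/10},\qquad n_{k_2}\asymp n^{\beta/2},
\]
where $\chi>0$ is a sufficiently small constant. Blocks of level $k_2$ are called \emph{windows}. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. In proving \eqref{goal} we may alter a process on an event of negligible probability, since $0\le F\le n^b$. We may also change its path by $O(1)$ in $|\cdot|_n$.

Take $K^*=2K_{k_*}$ and $H=n^{C_1\chi}$. A jump of $\hat S$ whose projection has length $\rho$ has norm at most $C\rho^C$, and $\rho$ has an exponential tail at scale $K^*$. So if $C_1$ is large, depending only on $B$, the $V$-component of $\hat S+M^i$ oscillates by at most $H$ on every unit interval, except with negligible probability. Also \eqref{defect} is negligible.

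We replace this $V$-component by the step function that jumps at the end of each window by the sum of the marks in that window. The change is at most $Cn^{-\beta}n_{k_2}H\le C$. Likewise we postpone the increments of the Brownian part of $Y$ to the ends of the windows. Then we replace $\sigma_i$ by $\mu_i$, as before.

Let $\varphi_K$ be the probability density proportional to $\exp(-\sqrt{1+|z/K|^2})$, on $\R^d$ or on $V$. For $0\le j\le3$,
\begin{equation}\label{phi}
|\nabla^j\varphi_K(z-v)|\le CK^{-j}\exp(|v|/K)\varphi_K(z).
\end{equation}

\begin{lemma}\label{res}
After a change on an event of negligible probability, and conditionally on auxiliary variables,
\[
Y=Y_0+\sum_Ih_I(z_I)+\sum_Wz_W'\1_{[\sup W,\infty)} .
\]
Here $Y_0$ is fixed, $I$ runs over the blocks of levels $k\ge k_*$, and $W$ over the windows. The variables $z_I\in\R^d$ and $z_W'\in V$ are independent, with densities $\varphi_{K_k}$ and $\varphi_{K_{k_1}}$. The function $h_I(z)$ is an $\R^d$-valued path on $I$ with endpoint $z$, and $\sup_t|h_I(z)(t)-h_I(\tilde z)(t)|_n\le C|z-\tilde z|$.
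\end{lemma}

\begin{proof}
Choose $d$ linearly independent points $s_j^Bu_j$ with $u_j\in\supp\lambda$. The vectors $Bs_j^Bu_j$ are also independent. By the inverse function theorem, $(s_j')\mapsto\sum_j(s_j')^Bu_j'$ maps a neighborhood of $(s_j)$ diffeomorphically onto a set containing a fixed ball, with uniform bounds for $u_j'$ near $u_j$.

Put $L_k=n_k^{1-\xi}$, where $\xi>0$ and $b(1-\xi)>1/\gamma$. These numbers grow geometrically. By thinning, $Y$ contains independent Poisson families, indexed by $k\ge k_*$ and $j\le d$, of jumps $(L_ks')^Bu'$ with $(s',u')$ near $(s_j,u_j)$. Their rates are of order $1/L_k$. Except with negligible probability, each block of level $k$ contains $cn_k^\xi$ disjoint $d$-tuples having one jump from each family of that level.

Condition on the jump times and the $u'$. The tuples are independent, and $L_k^{-B}$ times the sum of a tuple has density bounded below on the fixed ball. By \eqref{norm}, $\|L_k^{-B}\|\le CL_k^{-b}$. Hence the law of the sum has a mixture component, of fixed positive weight, of the form $L_k^B\zeta+z$. Here $\zeta$ is uniform on the concentric ball of half the radius, and $z$ is independent with density $\varphi_{K_k}$ conditioned on $|z|\le cL_k^b$. Except with negligible probability, every block has a tuple drawn from this component. Select the first, and condition on everything except the selected variables $z$.

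The path of the selected tuple, minus its value at $z=0$, is $h_I(z)$. Its Lipschitz constant is at most $Cn^b\|(L_k/n)^B\|\,\|L_k^{-B}\|\le C$. Extend $h_I$ to $\R^d$ by projecting $z$ on the ball $|z|\le cL_k^b$ and adding the excess as a jump at $\sup I$. Since $K_k/L_k^b\le n^{-c}$, removing the conditioning on $z$ is a negligible change.

The same splitting produces $z_W'$. Apply it to the increments of the Brownian part over about $n^{\beta/4}$ equal pieces of $W$, whose standard deviations have order $n^{\beta/8}$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} in general]
Condition on the auxiliary variables. We must again bound the integral of $F$ against (a)--(c). Marks enter only by translating the $z_W'$. The marks in (a)--(c), and those of $P_I$ on the same blocks, have norm at most $Hn_{k_*}\le K_{k_1}$. By \eqref{phi}, changing one of these marks changes the average of a nonnegative function by at most a constant factor. So the boundaries contribute at most $C$, as before.

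Consider an atom or remainder $[q,f]$ at scale $K\le K_{k_*}$ and of size $\delta$, on a block $J$. For $k\ge k_*$ let $I_k$ be the block of level $k$ containing $J$. Put $I=I_{k_*}$ and $W=I_{k_2}$. For a function $g$ of the total path, let $\bar g(x;v,y)$ be its average when $J$ has path $x$ and mark $y$, and $z_I$ is translated by $v$. For $g\ge0$, \eqref{phi} gives $\bar g(x;v,y)\le C\bar g(x;v,0)$ for the marks in question. With \eqref{car} it also gives
\begin{equation}\label{dom}
\int\bar g\big(x_\omega+\theta'c_u(v)\cdot e_\omega;\,\theta v,0\big)\,q(d\omega)\le C\exp(A|v|/K)\,\E g
\end{equation}
whenever $\theta,\theta'\ge0$ and $\theta+\theta'\le1$. The weight is integrable against \eqref{size}.

\emph{Transferring $v$ to $z_I$.} We replace $\bar F(x_\omega+c_u(v)\cdot e_\omega;0,y)$ by $\bar F(x_\omega;v,y)$, interpolating with $\theta'=1-\theta$. The velocity of the path vanishes outside $I$. So the derivative in $\theta$ is the average of a function bounded by $C|v|g_I$, and \eqref{dom} bounds the change by $C\delta K\E g_I$. The sum over all atoms is at most $C$.

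For a remainder we may subtract the same expression with $y=0$, because $f_\omega$ has zero $v$-marginal. By \eqref{phi} this gains a factor $C|y|/K_{k_1}$. The sum over all remainders is at most $n^{O(\chi)}/K_{k_1}$.

\emph{Third derivatives.} Let $\partial_k$ and $\partial'$ be the gradients in $z_{I_k}$ and $z_W'$. For $\zeta=(v,y)\in E\times V$, set
\[
\mathcal D_k^\zeta=v\cdot\partial_k+y\cdot\partial'\quad(k_*\le k<k_1),\qquad
\mathcal D_k^\zeta=(v+y)\cdot\partial_k\quad(k_1\le k\le\bar k).
\]
Also set $\mathcal D^\zeta_{\bar k+1}=0$ and $I_{\bar k+1}=(0,n]$. Lemma \ref{res} gives, almost everywhere,
\begin{equation}\label{diff}
|(\mathcal D_k^\zeta-\mathcal D_{k+1}^\zeta)F|\le C|\zeta|\,g_{I_{k+1}}+C\1_{\{k+1=k_1\}}n^{-\beta}|y|\,g_W .
\end{equation}
Indeed, the two velocities agree outside $I_{k+1}$, except when $k+1=k_1$. In that case they also differ by $y$ between $I_{k_1}$ and the end of $W$.

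A third derivative of $\bar F(x_\omega;\cdot)$ is given by $\mathcal D_{k_*}^{\zeta_1}\mathcal D_{k_*}^{\zeta_2}\mathcal D_{k_*}^{\zeta_3}$. Telescope this product from $k_*$ to $\bar k+1$, raising one index at a time. Each term has one difference, to which we apply \eqref{diff}. The other two derivatives are integrated by parts onto the densities. By \eqref{phi} each costs $C|\zeta_i|/K_k$, and only $C|\zeta_i|/\max(K_k,K_{k_1})$ if $\zeta_i\in V$. If $\zeta_i\in V$ and $k+1<k_1$, the difference in that direction is zero. For unit directions, the third derivative is therefore at most
\begin{align}
&C\sum_{k=k_*}^{\bar k}K_k^{-2}\,\bar g_{I_{k+1}}&&\text{if all }\zeta_i\in E,\label{d1}\\
&C\sum_{k=k_*}^{\bar k}\frac{\bar g_{I_{k+1}}}{K_k\max(K_k,K_{k_1})}+Cn^{-\beta}\bar g_W&&\text{if some }\zeta_i\in V.\label{d2}
\end{align}
When we sum over the blocks $I$ of level $k_*$, \eqref{g} gives $\sum_Ig_{I_{k+1}}\le n_{k+1}/n_{k_*}$.

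\emph{Taylor expansion.} For an atom, expand $\bar F(x_\omega;v,0)$ to second order in $v$. The polynomial integrates to zero. By \eqref{d1}, \eqref{dom} and (b), all atoms together contribute at most
\[
CK_{k_*}^2\sum_{k\ge k_*}K_k^{-2}\,\frac{n_{k+1}}{n_{k_*}}\le C\sum_{j\ge0}\Lambda^{(\gamma-2)j}\le C .
\]
For a remainder, we may replace $\bar F(x_\omega;v,y)$ by
\[
\bar F(x_\omega;v,y)-\bar F(x_\omega;v,0)=\int_0^1y\cdot\partial'\bar F(x_\omega;v,\theta y)\,d\theta .
\]
Expand $\partial'\bar F$ to first order at the origin. The polynomial part has degree at most two in $(v,y)$ and bounded coefficients, so its total contribution is negligible by \eqref{defect}. The error is a third derivative of the kind in \eqref{d2}. The total size of the remainders inside $I$, their scales and their marks are all at most $n^{O(\chi)}$. Since $n_k\asymp K_k^\gamma$ and $1<\gamma<2$, they contribute at most
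\[
n^{O(\chi)}\Big(\sum_k\frac{n_k}{K_k\max(K_k,K_{k_1})}+n^{-\beta}n_{k_2}\Big)\le n^{O(\chi)}\big(K_{k_1}^{\gamma-2}+n^{-\beta/2}\big).
\]
For small $\chi$, all remainder contributions tend to zero. This proves \eqref{goal}, and with it Proposition \ref{core} and Theorem \ref{main}.
\end{proof}

\section{Examples and remarks}\label{s7}

\begin{example}
Let $B=\mathrm{diag}(1/1.8,1/1.5)$, so that $b=5/9$ and $E$ is the horizontal axis. The bound \eqref{old} is $\epsilon^{1/18-\delta}$. For the symmetric spectral measures of \cite[Examples 4.1 and 4.3]{CMR}, the exact order is $\epsilon^{5/9}$. For the measure on the positive axes in \cite[Example 4.2]{CMR}, it is $\epsilon^{5/9}\log(1/\epsilon)$.
\end{example}

\begin{example}
The ground water model in \cite[Example 4.7]{CMR} has $B=\mathrm{diag}(1/1.5,1/1.9)$. All its jumps point downstream. However, $E$ is the transverse axis, on which jumps of both signs occur. The process is two-sided, and the exact order is $\epsilon^{10/19}$, compared with $\epsilon^{1/38-\delta}$ in \eqref{old}.
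\end{example}

One might expect Theorem \ref{main}(ii) to hold whenever $m=1$. The next example disproves this.

\begin{example}
Let $B=\left[\begin{smallmatrix}b&-c\\c&b\end{smallmatrix}\right]$ with $c\ne0$, and let $\lambda$ have finite support, as in \cite[Example 4.6]{CMR}. Then $\nu$ lives on finitely many logarithmic spirals, so $X$ is two-sided, and $m=1$. We claim that nevertheless
\[
\epsilon^{-b}D_T(X,Z_\epsilon)\to\infty .
\]
Otherwise \eqref{scale} and Lemma \ref{up} give a coupling with $\sup_t|X(t)-Z_1(t)|\le a$ for a constant $a$. On each spiral choose a compact arc in $\{x_1<0\}$. Let $\mathcal I$ be the closure of the parts of the spirals before these arcs, and $\mathcal O$ the closure of the parts after them. These sets are disjoint, and $\mathcal I$ is compact and contains $0$. Apply $t^B$ for a large $t$ with $t^B=t^bI$. We may then assume that $\mathcal I\supset\supp\nu_1$ and that $\mathcal I$ and $\mathcal O$ are more than $2a$ apart.

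If all jumps of $X$ on $[0,1]$ lie in $\mathcal I$, then no jump of $Z_1$ on $[0,1]$ lies in $\mathcal O$. Integrate $\exp(hx_1)$, evaluated at $X(1)$ and at $Z_1(1)$, over these respective events. For $h>0$ the first integral is at most $\exp(ah)$ times the second. Take logarithms. The drift and the large jumps in $\mathcal I$ cancel, and the arcs contribute a bounded amount. We obtain
\[
\int(e^{hx_1}-1-hx_1)\,\nu_1(dx)\le ah+Ch^2+C .
\]
The left side grows exponentially in $h$, a contradiction.
\end{example}

\begin{remark}
When $B|_E$ has nonreal eigenvalues or a nontrivial Jordan block, Theorem \ref{main}(i) gives the exact order among couplings that keep the large jumps. For arbitrary couplings it determines the order only to within a factor $\log(1/\epsilon)$. We leave that factor open.
\end{remark}

\begin{remark}
The couplings in Theorem \ref{main} are obtained by duality, and we give no algorithm for sampling them. None is needed to use the result, since $Z_\epsilon$ is simulated exactly as in \cite{CMR}. By duality, Theorem \ref{main}(ii) gives the exact order of the worst bias of that simulation over path functionals that are bounded by one and $1$-Lipschitz in the uniform norm.
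\end{remark}

\end{document}
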